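# A Short Proof of the Circularity Criteria for Pseudo-Sonic Curves in Self-Similar Potential Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the curve separating the pseudo-supersonic and pseudo-subsonic parts of a two-dimensional self-similar potential flow. Chen, Feldman, Gao, and Xiang showed that it is a circular arc if all its points are exceptional, that is, if the pseudo-velocity is normal to it. They also gave criteria for a point to be exceptional. We obtain the circle theorem and the criterion $\partial^\perp c=0$ from a formula for the gradient of $|D\varphi|^2-c^2$ and one use of the maximum principle. This criterion turns out to be necessary and sufficient, with no growth condition. Their second, subsonic criterion is false as stated; we give a counterexample and a corrected form. We close with an application to regular shock reflection.

## 1. Introduction

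This paper deals with the shape of the pseudo-sonic curve $\Gamma$ of a self-similar potential flow, along which the governing equation changes type. If the flow on the hyperbolic side is uniform, $\Gamma$ lies on the sonic circle of that state. This is the case for the regular reflection solutions of Chen–Feldman [CF], whose regularity at $\Gamma$ was determined in [BCF].

Non-uniform states were taken up by Chen–Feldman–Gao–Xiang [CFGX]. We take as their main theorem the following pair of statements, from which they deduce circularity for supersonic perturbations of regular reflection.

- $\Gamma$ is circular if all its points are exceptional [CFGX, Theorem 2.1].
- A point is exceptional if the derivative $\partial^\perp c$ of the sound speed across the pseudo-streamline vanishes there and the potential obeys a growth bound [CFGX, Theorem 2.5].

They prove the first by integrating a curvature equation, and the second by computing all second derivatives in graph coordinates.

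Theorem 2.1 below contains both statements and removes the growth bound. The idea is to study $G=|D\varphi|^2-c^2$ in the frame of the pseudo-velocity. The gradient of $G$ is normal to $\Gamma$, its component across the flow is a multiple of $\partial^\perp c$, and it never vanishes on the subsonic side. The same formula yields the examples and the convexity results in [CFGX, Theorems 2.1(iii) and 2.2–2.4].

Two further results of [CFGX] are not recovered as printed.

- Their Theorem 2.6 is false, as Theorem 2.4(ii) below shows. Their Theorem 8.1 rests on it, and we prove only corrected versions of the two. In particular, we do not claim circularity for all $C^2$-small *subsonic* perturbations of regular reflection.
- The proof of their Theorem 8.2 uses a configuration of characteristics that is not among its listed hypotheses. In Theorem 6.1 we state this configuration, and we show that it is not needed for $C^2$-small supersonic perturbations.

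Several of the ideas have earlier sources. Exceptional points of steady flows go back to Bers [B]. The steady analogue of Theorem 2.1(iii) is in Wang–Xin [WX, §2], who use a Hopf-type lemma of Gilbarg–Shiffman [GS]. Our Lemma 3.1 is a boundary version of the computation behind the ellipticity principle of Elling–Liu [EL]. Lemma 6.1 is the qualitative content of the characteristic decomposition of Li–Zhang–Zheng [LZZ]. Its use in Step 1 of the proof of Theorem 6.1 follows [CFGX].

The theorems are stated in §2, and the main one is proved in §3. Streamlines and examples are treated in §4, the subsonic criterion in §5, and shock reflection in §6.

## 2. Self-Similar Potential Flow and the Main Theorems

### 2.1. The equation

Let $z=(\xi,\eta)$, $\gamma>1$, and $\mu^2=\frac{\gamma-1}{\gamma+1}$. For a pseudo-potential $\varphi$, set
$$
w=(U,V)=D\varphi,\qquad \mathbf u=w+z,\qquad H=D\mathbf u=D^2\varphi+I .
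$$
Thus $w$ is the pseudo-velocity and $\mathbf u$ is the velocity. With summation over repeated indices, the potential flow equation is
$$
a_{ij}H_{ij}=0,\qquad a_{ij}=c^2\delta_{ij}-w_iw_j,\qquad c^2=(\gamma-1)\big(K-\varphi-\tfrac12|w|^2\big), \tag{2.1}
$$
where $K$ is a constant. Its type is given by the sign of
$$
G:=|w|^2-c^2=\tfrac{\gamma+1}{2}|w|^2+(\gamma-1)(\varphi-K). \tag{2.2}
$$
From now on we drop the prefix "pseudo". We work under the standing assumptions of [CFGX, §2]:

**(S)** The sonic curve $\Gamma$, taken without its endpoints, is of class $C^{1,1}$. Near each of its points it separates the supersonic region $\Omega^-=\{G>0\}$ from the subsonic region $\Omega^+=\{G<0\}$. The function $\varphi$ is $C^1$ across $\Gamma$, belongs to $C^2(\Omega^\pm\cup\Gamma)$, and solves (2.1) in $\Omega^\pm$.

Superscripts $\pm$ denote limits from $\Omega^\pm$. We write $\tau$ and $n$ for a unit tangent and a unit normal of $\Gamma$, and $\partial^\perp=V\partial_\xi-U\partial_\eta$. A point of $\Gamma$ is *exceptional* if $w\cdot\tau=0$ there.

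Where $w\ne0$, let $e=w/|w|$, and let $e^\perp$ be its rotation by $\pi/2$. At a sonic point $Q$ with $c(Q)>0$ we use Cartesian coordinates $(x,y)$ centered at $Q$, with axes $e(Q)$ and $e^\perp(Q)$. The indices $1,2$ refer to these coordinates.

### 2.2. Statement of the theorems

**Theorem 2.1.** *Assume* (S).

(i) *A point $Q\in\Gamma$ is exceptional if and only if $c(Q)=0$ or $\partial_\tau c(Q)=0$.*

(ii) *Suppose that $\Gamma$ is connected, that $c>0$ on $\Gamma$, and that every point of $\Gamma$ is exceptional. Then $c$ and $\mathbf u$ equal constants $c_2$ and $\mathbf u_2$ on $\Gamma$, and $\Gamma$ lies on the circle $|z-\mathbf u_2|=c_2$.*

(iii) *If $Q\in\Gamma$ and $c(Q)>0$, then $\partial^\perp c(Q)$ has the same value from both sides, and the following are equivalent:*

- (a) *$Q$ is exceptional;*
- (b) *$\partial^\perp c(Q)=0$;*
- (c) *$H^+(Q)$ or $H^-(Q)$ is semidefinite.*

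Parts (i) and (ii) give [CFGX, Theorem 2.1(i)–(ii)]. The implication (b) ⇒ (a) is [CFGX, Theorem 2.5] without its growth hypothesis.

**Theorem 2.2.** *Assume* (S), *and let $Q\in\Gamma$ with $c(Q)>0$. The curvature vector at $Q$ of the streamline through $Q$ vanishes if $\partial^\perp c(Q)=0$, and points into $\Omega^-$ otherwise. If $w$ is nonzero and tangent to $\Gamma$ everywhere, then $\partial_nc\neq0$ on $\Gamma$, and $\Gamma$ is strictly convex as seen from $\Omega^-$.*

This gives [CFGX, Theorems 2.3 and 2.4]. It also gives [CFGX, Theorem 2.2(i)], since neither of the two statements claimed there to be equivalent can occur under (S).

**Theorem 2.3.** *Near any point of an analytic curve there is an analytic solution satisfying* (S) *that has this curve as its sonic curve, with $w$ making the angle $\pi/4$ with it. If the curve is a line, this solution has $\partial_nc\ne0$.*

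Circles and lines give [CFGX, Theorems 2.1(iii) and 2.2(ii)], respectively.

For the last theorem we subtract, as in [CFGX], the uniform state that matches $\varphi$ at $Q$:
$$
\psi^Q(z)=\varphi(z)-\varphi(Q)-w(Q)\cdot(z-Q)+\tfrac12|z-Q|^2 .
$$
Then $\psi^Q$ and $D\psi^Q$ vanish at $Q$, and $D^2\psi^Q=H$.

**Theorem 2.4.** (i) *Assume* (S), *and let $Q\in\Gamma$ with $c(Q)>0$. Suppose that, for some $a_2,\epsilon\ge0$,*
$$
\psi^Q\ge a_2x^2-\epsilon y^2\qquad\text{in }\Omega^+\text{ near }Q. \tag{2.3}
$$
*Then $(H^+_{12})^2\le2\epsilon H^+_{11}$ at $Q$. Consequently, $Q$ is exceptional if* (2.3) *holds for every $\epsilon>0$, in a neighborhood that may depend on $\epsilon$.*

(ii) *There are constants $r,a_2,M>0$ and, for all small $\delta>0$, analytic solutions $\varphi_\delta$ in $B_r(Q)$ that satisfy* (S) *and $c(Q)=1$ and have these properties:*

- *$\Gamma$ is a graph, and the $C^2$ norms of the graph function and of $\psi^Q$ are at most $M$;*
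- *$\psi^Q>a_2x^2-M\delta y^2$ in $B_r(Q)\setminus\{Q\}$;*
- *the angle $\theta_1$ between $w(Q)$ and the normal pointing into $\Omega^+$ is acute, with $\tan|\theta_1|=2(\gamma+1)\delta$.*

*In particular, $Q$ is not exceptional for any of these solutions.*

**Remark 2.1.** According to [CFGX, Theorem 2.6], the strict form of (2.3) in $B_r(Q)\cap\Omega^+$ makes $Q$ exceptional once $\epsilon$ and $|\theta_1|$ are below certain thresholds. These are said to depend only on $r$, $a_2$, $\alpha$, and (bounds for) the $C^{1,1}$ norm of the graph and the $C^{1,\alpha}$ norm of $\psi^Q$. Letting $\delta\to0$ in (ii) contradicts this.

The difficulty lies in [CFGX, §7]. The barrier constants there are chosen in terms of a number $\tilde\eta_*$ of size $R|\sin\theta_1|$, so they are not uniform as $\theta_1\to0$.

## 3. Proof of Theorem 2.1 on Exceptional Points and Circular Arcs

Differentiating $c^2$ and $G$ gives
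$$
D(c^2)=-(\gamma-1)Hw,\qquad DG=(\gamma+1)Hw-2w. \tag{3.1}
$$
At a sonic point $Q$ with $c(Q)>0$ we have $w=(c,0)$ and $(a_{ij})=\operatorname{diag}(0,c^2)$. Hence (2.1) and (3.1) give, from either side,
$$
H_{22}=0,\qquad \partial^\perp c=\tfrac{\gamma-1}{2}\,cH_{12},\qquad DG=c\,\big((\gamma+1)H_{11}-2,\ (\gamma+1)H_{12}\big). \tag{3.2}
$$

**Lemma 3.1.** *If $Q\in\Gamma$ and $c(Q)>0$, then $DG^+(Q)\neq0$.*

*Proof.* In $\Omega^+$ the equation is elliptic, so $\varphi$ is smooth there by interior Schauder regularity [GT, §6.4]. Differentiating (2.1) gives $a_{ij}\varphi_{ijk}=-H_{ij}\partial_ka_{ij}$. Therefore, by (2.2),
$$
a_{ij}G_{ij}=(\gamma+1)\big(a_{ij}\varphi_{ik}\varphi_{jk}-\varphi_kH_{ij}\partial_ka_{ij}\big)+(\gamma-1)a_{ij}\varphi_{ij}\qquad\text{in }\Omega^+. \tag{3.3}
$$
The right side contains no third derivatives, so it is continuous up to $Q$.

Suppose that $DG^+(Q)=0$. By (3.2), $H^+(Q)=\operatorname{diag}(\frac2{\gamma+1},0)$, so $\varphi_{12}=0$ and $\varphi_{22}=-1$ at $Q$. Also, $a_{11}=\varphi_2^2-G$ has zero gradient at $Q$, so $H_{ij}\partial_ka_{ij}=0$ there. The right side of (3.3) at $Q$ is thus
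$$
(\gamma+1)c^2-(\gamma-1)c^2=2c^2>0.
$$

Since $\Gamma$ is $C^{1,1}$, there is a disc $B=B_R(z_0)$ with $Q\in\partial B$ and $\overline B\setminus\{Q\}\subset\Omega^+$. Take it so small that $a_{ij}G_{ij}>c^2(Q)$ in $B$. For small $\lambda>0$, the function
$$
v=G+\lambda\big(R^2-|z-z_0|^2\big)
$$
satisfies $a_{ij}v_{ij}>0$ in $B$, so it has no interior maximum. As $v=G\le0$ on $\partial B$, we get $v\le0$ in $B$. But $v(Q)=0$, and the inward normal derivative of $v$ at $Q$ is $2\lambda R>0$. This is a contradiction. ∎

*Proof of Theorem 2.1.*

**1.** On $\Gamma$ we have $|w|=c$, so $c^2=2\mu^2(K-\varphi)$ and $\partial_\tau(c^2)=-2\mu^2\,w\cdot\tau$. This proves (i).

**2.** Under the hypotheses of (ii), part (i) shows that $c$ is a constant $c_2$ on $\Gamma$. Since $\tau=\pm e^\perp$, this means $\partial^\perp c=0$. By (3.2), $H_{12}=H_{22}=0$, that is, $\partial_\tau\mathbf u=H\tau=0$. So $\mathbf u$ is a constant $\mathbf u_2$ on $\Gamma$, and
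$$
|z-\mathbf u_2|=|w|=c_2\qquad\text{on }\Gamma .
$$

**3.** Since $\mathbf u$ is continuous across $\Gamma$, the symmetric matrix $H^+-H^-$ annihilates $\tau$, and so equals $j\,n\otimes n$ for some number $j$. From $H^\pm_{22}=0$ we get $jn_2=0$. Hence $H_{12}$ and $\partial^\perp c$ have no jump.

The vector $DG^+(Q)$ is normal to $\Gamma$, because $G=0$ on $\Gamma$, and it is nonzero by Lemma 3.1. Thus $Q$ is exceptional exactly when $DG^+(Q)$ is parallel to $e$. By (3.2), this means $H_{12}=0$, which is (b). It is also (c), since $\det H^\pm=-H_{12}^2$. ∎

## 4. Proof of Theorems 2.2–2.3 on Streamlines and Prescribed Sonic Curves

*Proof of Theorem 2.2.* The curvature vector at $Q$ is $(e\cdot D)e=c^{-1}H_{12}\,e^\perp$. By (3.2), it vanishes exactly when $\partial^\perp c(Q)=0$, and its inner product with $DG^+(Q)$ is $(\gamma+1)H_{12}^2$. Since $DG^+(Q)$ is a normal pointing into $\Omega^-$, the first assertion follows.

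If $w$ is nonzero and tangent to $\Gamma$, then $\Gamma$ is a streamline with no exceptional point. Theorem 2.1(iii) gives $\partial_nc=\pm c^{-1}\partial^\perp c\ne0$. So the curvature vector of $\Gamma$ is nonzero and points into $\Omega^-$. ∎

*Proof of Theorem 2.3.* Let $s$ be arclength from the given point, let $n=\tau^\perp$, and write $\tau'=kn$. Choose $c_0>0$ with $\sqrt2\,c_0k(0)\ne1$. On the curve, prescribe
$$
\varphi=K-\frac{\bar c^{\,2}}{2\mu^2},\qquad \partial_n\varphi=\frac{\bar c}{\sqrt2},\qquad\text{where }\ \bar c=c_0-\frac{\mu^2s}{\sqrt2}.
$$
Then $w=\bar c\,(\tau+n)/\sqrt2$, and the formula for $c^2$ in (2.1) gives $c=\bar c$. So $G=0$ on the curve. Since $a_{ij}n_in_j=c^2/2>0$, the Cauchy–Kovalevskaya theorem provides a local analytic solution.

Along the curve, $ck=e^\perp\cdot\partial_\tau w=e^\perp\cdot(H\tau-\tau)$, where $\tau=(e-e^\perp)/\sqrt2$. With $H_{22}=0$, this gives $H_{12}=\sqrt2\,ck-1$, which is nonzero near $s=0$. Hence $DG\ne0$ by (3.2), and (S) holds.

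For a line, $H_{12}=-1$, so $\partial_{e^\perp}c=\frac{\gamma-1}2$ and
$$
\partial_nc=\sqrt2\,\partial_{e^\perp}c+\partial_\tau c=\frac{\gamma-1-\mu^2}{\sqrt2}>0. \qquad ∎
$$

## 5. Proof of Theorem 2.4 on the Subsonic Criterion

**1.** Expand (2.3) to second order along the rays from $Q$ that enter $\Omega^+$. Since $H_{22}^+=0$,
$$
\big(\tfrac12H_{11}^+-a_2\big)x^2+H_{12}^+\,xy+\epsilon y^2\ge0
$$
on a half-plane, and hence on the whole plane. The discriminant gives $(H_{12}^+)^2\le2\epsilon H_{11}^+$. If this holds for every $\epsilon>0$, then $H_{12}^+=0$, and $Q$ is exceptional by Theorem 2.1(iii). This proves (i).

**2.** For (ii), take $Q=0$, $K=\frac12+\frac1{\gamma-1}$, and $\varphi=x-\frac12(x^2+y^2)+\psi$. Then
$$
w=(1-x+\psi_x,\ -y+\psi_y),\qquad c^2=1-(\gamma-1)\big(\psi+(1-x)\psi_x-y\psi_y+\tfrac12|D\psi|^2\big).
$$
Prescribe
$$
\psi(x,0)=\frac{3x^2}{4(\gamma+1)},\qquad \psi_y(x,0)=\delta x .
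$$
At the origin, $w=(1,0)$ and $c=a_{22}=1$. Apply the Cauchy–Kovalevskaya theorem with $\delta$ as an additional independent variable. It gives solutions $\psi_\delta$ of (2.1) that are jointly analytic in $(x,y,\delta)$ near $(0,0,0)$. The origin is a sonic point, and $\psi^Q=\psi_\delta$.

By (3.2), $DG(0)=(-\frac12,(\gamma+1)\delta)$. The implicit function theorem shows that, in a ball independent of $\delta$, the sonic set is a graph $x=f_\delta(y)$ with uniformly bounded $C^2$ norm, and that (S) holds. The normal pointing into $\Omega^+$ at $Q$ has the direction of $-DG(0)$, so $\tan|\theta_1|=2(\gamma+1)\delta$.

**3.** It remains to bound $\psi_\delta$ from below. By uniqueness, $\psi_0$ is even in $y$, and $\partial_y^2\psi_0(0)=0$ by (3.2). Give $x$ weight $2$ and $y$ weight $1$, as in the classical expansions of nozzle flows (see [B]). Then
$$
(\gamma+1)\psi_0=P+O\big((|x|+y^2)^3\big),\qquad P=\tfrac34x^2+p\,xy^2+q\,y^4,
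$$
for some constants $p,q$. The terms of weight $2$ in (2.1) give
$$
(2x-P_x)P_{xx}+2yP_{xy}+P_{yy}=0,
$$
that is, $(\frac34+2p)x+(\frac52p+12q)y^2=0$. Hence $p=-\frac38$, $q=\frac5{64}$, and
$$
P=\tfrac34\big(x-\tfrac14y^2\big)^2+\tfrac1{32}y^4 .
$$
This is a positive definite form in $(x,y^2)$. So $\psi_0\ge2a_2x^2$ in $B_r(0)$ for some $a_2,r>0$.

Finally, $\psi_\delta-\psi_0$ and its gradient vanish at the origin, so $|\psi_\delta-\psi_0|\le C\delta(x^2+y^2)$ in $B_r(0)$. If $0<C\delta<a_2$, it follows that
$$
\psi_\delta>a_2x^2-2C\delta y^2\qquad\text{in }B_r(0)\setminus\{0\}. \qquad ∎
$$

## 6. Regular Shock Reflection with a Non-Uniform State

In the configuration of [CFGX, §8], the region $\Omega^-$ is bounded. Its boundary consists of an arc $S=P_0P_1$ of the reflected shock, a straight wall segment $W=P_0P_4$, and the connected sonic curve from $P_1$ to $P_4$. We include $P_0$ in $S$ and $W$, exclude $P_1$ and $P_4$, and put $\mathcal R=\Omega^-\cup S\cup W$.

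Besides (S), we assume that $\varphi$ is $C^2$ and $c>0$ on $\overline{\Omega^-}\setminus\{P_1\}$, that $G>0$ on $\mathcal R$, and that $w$ is tangent to $W$. The unit characteristic directions and the corresponding derivatives are
$$
\ell_\pm=\frac{\sqrt G\,w\pm c\,w^\perp}{|w|^2},\qquad \bar\partial^\pm=\ell_\pm\cdot D .
$$

**Theorem 6.1.** *Suppose that $\bar\partial^\pm c\ge0$ on $S$, or that $\bar\partial^\pm c\le0$ on $S$. Suppose also that one of the following holds:*

- (A) *every point of $\Omega^-$ is joined within $\Omega^-$ to $S$ by a $+$ characteristic, and to $W$ by a $-$ characteristic;*
- (B) *$\varphi\in C^1(\overline{\Omega^-})$, and $e\cdot He<\frac1{\gamma+1}$ on $\mathcal R$.*

*Then $c$ and $\mathbf u$ are constant on $\Gamma$, and $\Gamma$ lies on the circle with center $\mathbf u$ and radius $c$.*

**Remark 6.1.** Case (A) is [CFGX, Theorem 8.2] without its growth hypothesis. Condition (A) is taken for granted at the start of the proof of [CFGX, Lemma 8.1]. We do not know how to derive it from the hypotheses listed there. Condition (B) avoids it, and holds for all $C^2$-small perturbations of a uniform state, for which $H=0$.

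**Remark 6.2.** On the subsonic side, [CFGX, Theorem 8.1] assumes $H^+_{11}\ge4a_2$ and $|H^+_{12}|+|H^+_{22}|\le\epsilon/4$, with $\epsilon$ and $\theta_1$ small. If $\epsilon=0$, both of its conclusions follow at once from Theorem 2.1, with no condition on $a_2$ or $\theta_1$. If $\epsilon>0$, the flows $\varphi_\delta$ of §5 satisfy the local hypotheses of its part (i) at a non-exceptional point. They are not global reflection solutions, so we leave open whether the global boundary conditions restore the conclusion.

Put $R_\pm=\ell_\pm\cdot H\ell_\pm$. On $\mathcal R$, equation (2.1) is equivalent to $\ell_+\cdot H\ell_-=0$. Since $w=\frac{|w|^2}{2\sqrt G}(\ell_++\ell_-)$, we obtain from (3.1)
$$
-\frac{\bar\partial^\pm(c^2)}{\gamma-1}=w\cdot H\ell_\pm=\frac{|w|^2}{2\sqrt G}\,R_\pm . \tag{6.1}
$$
So the hypothesis on the shock says that $\sigma R_\pm\ge0$ on $S$ for a fixed $\sigma\in\{1,-1\}$. As a quadratic form, $H$ is diagonal in the basis $\ell_\pm$. The inequalities $\sigma R_\pm\ge0$ therefore mean that $\sigma H\ge0$.

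**Lemma 6.1.** *On $W$ we have $R_+=R_-$. Along an arc of a $\pm$ characteristic that lies in $\Omega^-$ apart from its endpoints, which lie in $\mathcal R$, the sign of $R_\mp$ (positive, negative, or zero) is constant.*

*Proof.* Along $W$ the direction of $w$ is fixed. So $e^\perp\cdot He=0$ there, and $R_+=R_-$.

By symmetry, consider only $\ell=\ell_+$, $m=\ell_-$, and $R=R_-$. All $O$-terms are uniform on compact subsets of $\mathcal R$. From $\ell\cdot Hm=0$ and $m\cdot Hm=R$, we get $\partial_m\mathbf u=Hm=O(|R|)$. Then $\partial_mc=O(|R|)$ by (3.1). Write $\partial_mm=km^\perp$. Differentiating $w\cdot m^\perp=c$ along $m$ gives
$$
k\sqrt G=m^\perp\cdot Hm-\partial_mc,
$$
so $\partial_mm=O(|R|)$ as well.

Along the arc, take $C^1$ flow coordinates $Z(s,t)$ with $Z_s=\ell(Z)$, and write $Z_t=b'\ell+bm$. By Liouville's formula, $|b|$ is bounded above and away from zero on the arc. We have $m\cdot\mathbf u_s=0$ and $m\cdot\mathbf u_t=bR$. Therefore
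$$
(bR)_s=(m\cdot\mathbf u_t)_s-(m\cdot\mathbf u_s)_t=m_s\cdot\mathbf u_t-m_t\cdot\mathbf u_s
=b\,\big(\partial_\ell m\cdot\partial_m\mathbf u-\partial_mm\cdot\partial_\ell\mathbf u\big)=O(|bR|).
$$
Since $m$ and $\mathbf u$ are $C^1$, the second equality holds in distributions, by mollification. Both $bR$ and the resulting expression are continuous, so $(bR)_s$ exists classically. Gronwall's inequality completes the proof. ∎

*Proof of Theorem 6.1.* It suffices to show that $\sigma R_\pm\ge0$ in $\Omega^-$. Indeed, $H^-$ is then semidefinite on $\Gamma$ by continuity, and Theorem 2.1(iii) and (ii) give the conclusion.

**1.** Assume (A). Lemma 6.1 carries $\sigma R_-\ge0$ from $S$ to $\Omega^-$, and continuity carries it to $W$. Thus $\sigma R_+\ge0$ on $W$, and Lemma 6.1 carries this to $\Omega^-$.

**2.** Assume (B), and suppose that the set
$$
N=\{z\in\mathcal R:\ \sigma R_+<0\ \text{ or }\ \sigma R_-<0\}
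$$
is nonempty. It is relatively open and disjoint from $S$. Choose $E_k\in N$ with $G(E_k)\to g:=\sup_NG>0$ and $E_k\to E$. Since $G$ is continuous on $\overline{\Omega^-}$ and vanishes on $\overline\Gamma$, we have $E\in\mathcal R$ and $G(E)=g$.

By (3.1) and (B), $\partial_eG<0$. If $E$ belonged to $N$, then $E-t\,e(E)$ would belong to $N$ for small $t>0$ and have $G>g$. Hence $E\notin N$.

By (6.1), the two numbers $w\cdot H\ell_\pm$ therefore do not have opposite signs at $E$. Their sum is $2\sqrt G\,e\cdot He$, so each is less than $2\sqrt G/(\gamma+1)$. Consequently,
$$
\bar\partial^\pm G=(\gamma+1)\,w\cdot H\ell_\pm-2\sqrt G<0\qquad\text{at }E .
$$
Choose $\kappa,\rho>0$ such that $\overline{B_{2\rho}(E)}$ misses $\overline\Gamma$ and $\bar\partial^\pm G\le-\kappa$ on $\mathcal R\cap B_{2\rho}(E)$.

For large $k$, start at $E_k$ and follow $-\ell_+$ if $\sigma R_-(E_k)<0$, and $-\ell_-$ otherwise. If the path is about to leave through $W$, switch to the other family. This happens at most once, because $\ell_+$ and $\ell_-$ cross $W$ in fixed, opposite directions. By Lemma 6.1 the path stays in $N$, so it never meets $S$, and it can be continued for length $\rho$. At its endpoint, $G\ge G(E_k)+\kappa\rho>g$ for large $k$. This contradicts the definition of $g$, so $N$ is empty. ∎
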